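# Global well-posedness of the stochastic thin-film equation with a repulsive potential in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agresti and Sauerbrey proved that the stochastic thin-film equation with a repulsive interface potential is globally well-posed in one dimension, and left the physical dimension two open. We prove global existence, pathwise uniqueness and strict positivity on the two-dimensional torus when the potential has a sufficiently strong power-law singularity. The result covers the mobilities $u^n$ and $u^3+\lambda^{3-n}u^n$ for $2\le n<3$, Itô and Stratonovich noise, and data and noise of any size.

## 1. Introduction

On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ we consider
$$
du=\operatorname{div}\Big(m(u)\nabla\big(-\Delta u+\phi'(u)\big)+\nu\, g'(u)^2\nabla u\Big)dt+\sum_i\operatorname{div}\big(g(u)\psi_i\big)\,d\beta^i,\qquad g=\sqrt m. \tag{1}
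$$
The $\beta^i$ are independent Brownian motions, the $\psi_i$ are vector fields, and $\nu\ge0$. The case $\nu=0$ is the Itô equation. If $\sum\psi_i\otimes\psi_i=2\nu\,\mathrm{Id}$ and $\sum\psi_i\operatorname{div}\psi_i=0$, then (1) is the Stratonovich equation written in Itô form.

### Previous results

Agresti and Sauerbrey [1] proved local well-posedness for positive data in every dimension. In dimension one they proved global well-posedness for mobilities including $u^n$, $0\le n<6$, and potentials behaving like $u^{-\vartheta}$ near zero, with $\vartheta>\max\{2,6-2n\}$. They describe dimension two as seemingly out of reach of their approach, because the energy then controls no Hölder norm.

In dimension two, nonnegative martingale solutions are known for $m(u)=u^2$. They were constructed by Metzger and Grün [9] with a potential, and by Sauerbrey [10] without one. These results give neither uniqueness nor strict positivity at all times.

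For deterministic equations in dimension two, the closest results are the following.

- Schimperna and Zelik [11] obtain strict positivity for singular potentials after adding a viscosity term.
- Conti, Galimberti, Gatti and Giorgini [6] prove uniqueness and regularity for the Cahn–Hilliard equation with non-degenerate mobility.
- Cornalba, Fischer and Maringová Kokavcová [7] prove Hölder continuity, with a small exponent, of energy-dissipating weak solutions of $u_t=-\operatorname{div}(u^n\nabla\Delta u)$ for $2-\sqrt{4/5}<n<3$. Their equation has neither potential nor noise.

### Hypotheses and local theory

Fix $n\in[2,3)$ and $K\ge1$.

**(H1)** $m(z)=z^nk(z)$, where $k\in C([0,\infty))\cap C^\infty((0,\infty))$ and $0<k_0\le k(z)\le k_1(1+z)^{3-n}$. Moreover $z|m'|+z^2|m''|\le Cm$.

**(H2)** $\phi\in C^\infty((0,\infty))$ is bounded below, and $\phi''$ is bounded on $[1,\infty)$. For some $A,\vartheta>0$ and all sufficiently small $z$,
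$$A\le z^{\vartheta+2}\phi''(z)\le KA.$$

**(H3)** $\sum_i c_i^2<\infty$, where $c_i=\|\psi_i\|_{W^{2,\infty}}$.

Hypothesis (H1) covers $z^n$ and $z^3+\lambda^{3-n}z^n$ with $\lambda>0$, in particular the Navier-slip mobility $z^3+\lambda z^2$. Hypothesis (H2) covers $z^{-\vartheta}-cz^{-2}+c'$ for $\vartheta>2$, with $K=2$. It also holds, with some $K$, for every potential allowed in [1]. Hypothesis (H3) is the noise assumption of the one-dimensional theorem in [1].

Call $(p,\kappa,s,q)$ *admissible* if $2<p<\infty$, $2\le q<\infty$, $0\le\kappa<p/2-1$, $-1/2<s\le1$, and
$$s_*:=s+2-4(1+\kappa)/p>\max\{2/q,\,1-s\}.$$
We use the following special case of [1, Theorem 1.6 and Propositions 1.7–1.8].

**Theorem A.** *Assume (H1)–(H3). Let $(p,\kappa,s,q)$ be admissible, and let $u_0$ be an $\mathscr F_0$-measurable random variable in $B^{s_*}_{q,p}(\mathbb T^2)$ with $\min u_0>0$ a.s.*

1. *Equation (1) has a maximal strictly positive solution $(u,\sigma)$ with $u(0)=u_0$, $\sigma>0$ and*
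$$u\in L^p_{\rm loc}([0,\sigma),t^\kappa dt;H^{s+2,q})\cap C([0,\sigma);B^{s_*}_{q,p})\quad\text{a.s.}$$
*Every positive local solution in this class is a restriction of $u$.*
2. *Almost surely, $u\in C((0,\sigma);C^2)\cap L^2_{\rm loc}((0,\sigma);H^3)$.*
3. *For every admissible $(p',\kappa',s',q')$ and all $0<t_0<T<\infty$,*
$$\mathbb P\Big(t_0<\sigma<T,\ \sup_{t_0\le t<\sigma}\|u(t)\|_{B^{s'_*}_{q',p'}}<\infty,\ \inf_{[t_0,\sigma)\times\mathbb T^2}u>0\Big)=0.$$

The quadruple $(p,0,\frac12,4)$ is admissible for every $p>2$, and $s_*\downarrow\frac12$ as $p\downarrow2$. Thus positive data in $H^{1+\varepsilon}$ or in $C^{1/2+\varepsilon}$ are allowed.

### New results

**Theorem 1 (global well-posedness).** *There is $\vartheta_0=\vartheta_0(n,K)<\infty$ such that, in the setting of Theorem A, $\vartheta\ge\vartheta_0$ implies $\sigma=\infty$ a.s. Hence (1) has a pathwise unique global positive solution, and almost surely $\min_{[0,T]\times\mathbb T^2}u>0$ for every $T<\infty$.*

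The threshold $\vartheta_0$ does not depend on the data, the noise, the strength $A$ of the potential, or the slip length $\lambda$. To my knowledge, Theorem 1 is new even without noise.

It follows from the next estimate, where $\mathcal E(u)=\int\frac12|\nabla u|^2+\phi(u)$.

**Theorem 2 (Hölder bound).** *There is $c_0=c_0(n,K)>0$ with the following property. In the setting of Theorem A, let $\vartheta\ge8$ and $\gamma_0=c_0(\log\vartheta)^{-3}$. Then for all $0<t_0<T<\infty$, a.s. on $\{\sigma>t_0\}$,*
$$\sup_{t_0\le t<\sigma\wedge T}\Big(\mathcal E(u(t))+\|u(t)\|_{C^{\gamma_0/2}}\Big)<\infty .$$
*Moreover, $\inf_{[0,\sigma)\times\mathbb T^2}u=0$ a.s. on $\{\sigma<\infty\}$.*

I have not computed $\vartheta_0$. For the Lennard-Jones exponent $\vartheta=8$, only Theorem 2 is claimed: rupture is the only possible singularity. The cases $n<2$ and $n\ge3$ are not treated.

### Method

A $C^{\gamma/2}$ bound and a bound on $\int u^{-\vartheta}$ exclude zeros if $\gamma\vartheta>4$. This is the classical one-dimensional positivity argument [3, 4]. The difficulty is that the potential is not a lower-order term, and we need a Hölder exponent that decays more slowly than $1/\vartheta$.

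We use inequalities of Bernis–Grün type [2, 8], proved here with the potential included and with constants independent of $\vartheta$. From [7] we take the distinction between balls on which $u$ varies by at most a factor of two and the other balls, and the use of Morrey's inequality on the latter.

We replace the hole-filling argument of [7] by a maximum principle across scales. Whenever a weighted energy at scale $r$ exceeds the one at scale $2r$, it decreases up to a remainder that is summable over dyadic scales.

## 2. Notation

Choose a smooth cutoff $0\le\chi\le1$ that equals one near zero and is supported where the two-sided bound in (H2) holds. Define $W$ by
$$W''=\chi\phi''+(1-\chi)Az^{-\vartheta-2},\qquad W(\infty)=W'(\infty)=0.$$
With $a=A/(\vartheta(\vartheta+1))$, integration gives
$$az^{-\vartheta}\le W\le Kaz^{-\vartheta},\qquad \vartheta az^{-\vartheta-1}\le -W'\le K\vartheta az^{-\vartheta-1}, \tag{2}$$
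and therefore
$$|W'|\le KzW'',\qquad (W')^2\le K^2WW'',\qquad zW''\le K(\vartheta+1)|W'|. \tag{3}$$
The function $\phi''-W''$ is bounded and vanishes near zero. After adding a constant to $\phi$, we may assume $\phi\ge W+1$.

For positive $u\in C^2\cap H^3(\mathbb T^2)$ put
$$v=\nabla u,\qquad H=\nabla^2u,\qquad \mu=-\Delta u+W'(u),\qquad e=\tfrac12|v|^2+W(u),$$
$$\mathfrak b=u^n|\nabla\mu|^2+u^{n-4}|v|^6+u^{n-2}|v|^2\big(|H|^2+\mu^2\big).$$
Note that
$$\nabla\mu=-\nabla\Delta u+W''(u)\,v. \tag{4}$$
Integrals without a domain are over $\mathbb T^2$. When integrating over balls in $\mathbb R^2$, we extend functions periodically.

**The constants in $\lesssim$ depend only on $n$ and $K$.** In particular, they do not depend on $\vartheta$ or $A$. Sections 3 and 4 concern a fixed positive function $u\in C^2\cap H^3$.

## 3. Bernis inequalities with a potential

**Lemma 3.** *Let $\rho\in C^1(\mathbb T^2)$ be positive, and set $\omega=|\nabla\rho|/\rho$,*
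$$D=\int\rho u^n|\nabla\mu|^2,\qquad S=\int\rho u^n\big(\omega^2|H|^2+\omega^4|v|^2\big).$$
*Then $\int\rho\,\mathfrak b\lesssim D+S$.*

*Proof.* Write
$$I_1=\int\rho u^{n-4}|v|^6,\qquad I_2=\int\rho u^{n-2}|v|^2|H|^2,\qquad I_3=\int\rho u^{n-2}|v|^2\mu^2 .$$
Put $\delta=n-2\in[0,1)$, $\Pi=u^{n-2}|v|^2$ and $\xi=|v|^2/u$. Express $H$ in an orthonormal basis whose first vector is parallel to $v$. Direct differentiation gives, almost everywhere,
$$
\begin{aligned}
\operatorname{div}(\Pi Hv)&=\Pi\big(v\cdot\nabla\Delta u+3H_{11}^2+4H_{12}^2+H_{22}^2+\delta\xi H_{11}\big),\\
\operatorname{div}\big(\Pi(Hv-v\Delta u)\big)&=\Pi\big(4H_{12}^2-4H_{11}H_{22}-\delta\xi H_{22}\big),\\
\operatorname{div}(\Pi\xi v)&=\Pi\big((\delta-1)\xi^2+5\xi H_{11}+\xi H_{22}\big).
\end{aligned}
$$
By Hölder's inequality,
$$\int|\nabla\rho|\,\Pi|H||v|\le (I_1S)^{1/2},\qquad \int|\nabla\rho|\,\Pi\xi|v|\le I_1^{3/4}S^{1/4}.$$
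Integrating the third identity against $\rho$ gives $(3-n)I_1\lesssim(I_1I_2)^{1/2}+I_1^{3/4}S^{1/4}$. Hence
$$I_1\lesssim I_2+S. \tag{5}$$

Let $Y=\Pi\big(Hv-\frac15(Hv-v\Delta u)-\frac\delta5\xi v\big)$. The three identities give $\operatorname{div}Y=\Pi(v\cdot\nabla\Delta u+Q)$, where
$$Q=3H_{11}^2+\tfrac{16}5H_{12}^2+H_{22}^2+\tfrac45H_{11}H_{22}+\tfrac{\delta(1-\delta)}5\xi^2\ge\tfrac12|H|^2 .$$
By (4) and $W''\ge0$, we have $v\cdot\nabla\Delta u\ge-|v||\nabla\mu|$. Integrating against $\rho$ yields
$$I_2\lesssim (I_1D)^{1/2}+(I_1S)^{1/2}+I_1^{3/4}S^{1/4}.$$
Together with (5) and Young's inequality, this proves $I_1+I_2\lesssim D+S$.

For $I_3$, test (4) with $\rho u^{n-1}|\mu|v\in H^1$:
$$I_4:=\int\rho u^{n-1}|\mu|W''|v|^2=\int\rho u^{n-1}|\mu|\,v\cdot\nabla\mu-\int\Delta u\,\operatorname{div}\big(\rho u^{n-1}|\mu|v\big).$$
Expand the divergence and discard the term $-\int\rho u^{n-1}|\mu|(\Delta u)^2\le0$. Since $|\nabla|\mu||\le|\nabla\mu|$, we obtain
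$$I_4\lesssim I_3^{1/2}(D+I_2+S)^{1/2}+(I_2D)^{1/2}.$$
By (3), $|\mu|\le|\Delta u|+KuW''$, so $I_3\lesssim(I_2I_3)^{1/2}+I_4$. Young's inequality gives $I_3\lesssim D+S$. ∎

**Lemma 4.** *Let $0\le\alpha\le3$. Let either $\zeta\in C_c^1(\mathbb R^2)$, with integrals over $\mathbb R^2$, or $\zeta\equiv1$, with integrals over $\mathbb T^2$. Then*
$$\int\zeta^2u^\alpha\big(|H|^2+W''|v|^2+u^{-2}|v|^4\big)\lesssim\int\zeta^2u^{\alpha-n/2}|v|\,\mathfrak b^{1/2}+\int|\nabla\zeta|^2u^\alpha|v|^2 .$$

*Proof.* Testing (4) with $\zeta^2u^\alpha v$ gives
$$\int\zeta^2u^\alpha(|H|^2+W''|v|^2)=\int\zeta^2u^\alpha v\cdot\nabla\mu-\alpha\int\zeta^2u^{\alpha-1}v\cdot Hv-2\int\zeta u^\alpha\nabla\zeta\cdot Hv.$$
Apply Young's inequality to the last two terms, and use
$$u^\alpha|v||\nabla\mu|+u^{\alpha-2}|v|^4\le2u^{\alpha-n/2}|v|\mathfrak b^{1/2}.\qquad∎$$

## 4. The key inequality

Let $d(x)^2=\pi^{-2}(\sin^2\pi x_1+\sin^2\pi x_2)$. Then $d(x)\le|x|$ on $\mathbb R^2$, and $d(x)\ge\frac2\pi|x|$ on $[-\frac12,\frac12]^2$. For $0<\gamma\le\frac18$, $y\in\mathbb T^2$ and $0<r\le1$, define
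$$\ell(x)=\big(r^2+d(x-y)^2\big)^{1/2},\qquad \rho=\rho_{y,r}=r^\gamma\ell^{-2\gamma},\qquad Z(y,r)=\int\rho_{y,r}\,e .$$
We have $\rho\le r^{-\gamma}$, $|\nabla\rho|\le2\gamma\rho/\ell$ and $|\nabla^2\rho|\lesssim\gamma\rho/\ell^2$.

The first variation of $Z$ is $\rho\mu-\nabla\rho\cdot v$. Its gradient is $\rho\nabla\mu+V$, where
$$V=\mu\nabla\rho-H\nabla\rho-(\nabla^2\rho)v,\qquad |V|\lesssim\gamma\rho\Big(\frac{|\mu|+|H|}{\ell}+\frac{|v|}{\ell^2}\Big). \tag{6}$$
A radius is *dyadic* if it is an integer power of two.

**Proposition 5.** *There are $C_*\ge1$ and $0<c_0\le1/(16C_*)$, depending only on $n$ and $K$, with the following property. For each $\vartheta\ge8$ there is a dyadic $r_0=r_0(n,K,\vartheta)\le\frac12$ such that, if $0<\gamma\le\gamma_0:=c_0(\log\vartheta)^{-3}$, $r\le r_0$ is dyadic, and*
$$Z(y,2r)\le Z(y,r), \tag{7}$$
*then*
$$\int u^n\frac{|V|^2}{\rho}\le C_*\gamma\int\rho u^n|\nabla\mu|^2 .$$

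*Proof.* Take $y=0$, and set
$$\mathcal B=\int\rho\,\mathfrak b,\qquad \mathcal R=\int\rho u^n\Big(\frac{\mu^2+|H|^2}{\ell^2}+\frac{|v|^2}{\ell^4}\Big).$$
We will show that (7) and $\gamma\le(\log\vartheta)^{-3}$ imply
$$\mathcal R\lesssim\gamma^{-1}\mathcal B. \tag{8}$$
This suffices. Indeed, Lemma 3 then gives $\mathcal B\lesssim D+\gamma^2\mathcal R\lesssim D+\gamma\mathcal B$, so $\mathcal B\lesssim D$ if $c_0$ is small. By (6), $\int u^n|V|^2/\rho\lesssim\gamma^2\mathcal R\lesssim\gamma D$.

Below we choose powers of two $8\le L_1\le L_2$ depending only on $n$ and $K$. Let $L$ be the power of two in $[\vartheta^2,2\vartheta^2)$, and put
$$r_0=\min\{(2L_2)^{-1},L^{-2}\},\qquad R_1=2L_2r.$$

**Step 1: dyadic decomposition.** For dyadic $R\in[r,2]$ put $\rho_R=r^\gamma R^{-2\gamma}$ and
$$\mathsf b(R)=\int_{B_R}\mathfrak b,\qquad N(R)=R^{-4}\int_{B_R}u^n|v|^2,\qquad P(R)=R^{-2}\int_{B_R}u^n\big(|H|^2+W''|v|^2\big).$$
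Write $\langle f\rangle_R$ for the mean of $f$ over $B_R$. All sums below run over dyadic radii.

On $B_R$ we have $\rho_R\lesssim\rho$. Also $\sum_{R\ge\max(r,|x|)}\rho_R\lesssim\gamma^{-1}\rho(x)$, and $B_2$ covers the torus a bounded number of times. Therefore
$$\rho_R\mathsf b(R)\lesssim\mathcal B,\qquad \sum_{r\le R\le2}\rho_R\mathsf b(R)\lesssim\gamma^{-1}\mathcal B. \tag{9}$$
In particular, $\rho_r\mathsf b(R_1)\lesssim\mathcal B$.

Let $w=u^{n/2}\mu$. Then $|\nabla w|^2\lesssim\mathfrak b$, so Poincaré's inequality gives $\langle w^2\rangle_R\lesssim\mathsf b(R)+\langle w\rangle_R^2$. Splitting $[-\frac12,\frac12]^2$ into $B_r$ and dyadic annuli, we obtain
$$\mathcal R\lesssim\sum_{r\le R\le1}\rho_R\big(N(R)+P(R)+\mathsf b(R)+\langle w\rangle_R^2\big). \tag{10}$$
Lemma 4, with $\alpha=n$ and a cutoff between $B_R$ and $B_{2R}$, gives
$$P(R)\lesssim\mathsf b(2R)+N(2R)\qquad(r\le R\le1). \tag{11}$$

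**Step 2: condition (7) forces concentration.** The ratio
$$\frac{\rho_{0,2r}}{\rho_{0,r}}=\Big(\frac{2(r^2+d^2)}{4r^2+d^2}\Big)^\gamma$$
is at least $2^{-\gamma}\ge1-0.7\gamma$ everywhere. Where $d\ge3r$, it is at least $(20/13)^\gamma\ge1+0.4\gamma$. By (7), at least a fraction $4/11$ of $Z(0,r)$ therefore comes from $\{d<3r\}$.

With $X=r^\gamma Z(0,r)$, it follows that
$$\int_{B_{5r}}e\ge\frac X3,\qquad \int_{B_R}e\lesssim\Big(\frac Rr\Big)^{2\gamma}X\le\frac Rr X\quad(r\le R\le2). \tag{12}$$
The second bound uses only the definition of $Z$. By (12), we can fix an absolute $L_1$ such that $\langle e\rangle_{L_1r}\le\frac14\langle e\rangle_{5r}$.

For $s\in[\frac12,1]$, Jensen's inequality gives
$$\langle e^{2s}\rangle_{5r}^{1/2}\ge\langle e\rangle_{5r}^s,\qquad \langle e^s\rangle_{L_1r}\le\tfrac12\langle e\rangle_{5r}^s .$$
Poincaré's inequality on $B_{L_1r}$ now yields
$$\Big(\frac X{r^2}\Big)^{2s}\lesssim\int_{B_{L_1r}}|\nabla e^s|^2\qquad(\tfrac12\le s\le1). \tag{13}$$

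**Step 3: the gradient and Hessian terms.** We claim that
$$N(R)\lesssim\mathsf b(R)+(r/R)^3\,\mathsf b(R_1)\qquad(r\le R\le2). \tag{14}$$
Call $R$ *flat* if $\sup_{B_R}u\le2\inf_{B_R}u$. Every radius smaller than a flat radius is flat.

Suppose that $R$ is not flat, and put $z=u^{(n+2)/6}$. Since $|\nabla z|^6\lesssim\mathfrak b$, Morrey's inequality gives
$$\sup_{B_R}z\lesssim\operatorname{osc}_{B_R}z\lesssim R^{2/3}\mathsf b(R)^{1/6}.$$
By Hölder's inequality,
$$N(R)\lesssim R^{-4}\int_{B_R}z^4|\nabla z|^2\lesssim R^{-4}\cdot R^{8/3}\mathsf b(R)^{2/3}\cdot R^{4/3}\mathsf b(R)^{1/3}=\mathsf b(R).$$
So (14) holds for non-flat $R$. If $R_1$ is not flat, every flat $R$ satisfies $R<R_1$ and $N(R)\le(2L_2)^4N(R_1)$. Thus (14) holds in that case too.

It remains to treat flat $R$ when $R_1$ is flat. For every flat $R$, (12) gives
$$N(R)\lesssim(r/R)^3\,u(0)^nXr^{-4}. \tag{15}$$
Since $\nabla e=Hv+W'v$, (3) gives $|\nabla e^{1/2}|^2\lesssim|H|^2+W''|v|^2$. Apply (13) with $s=\frac12$, then (11), then (15) at $R_1$. With constants independent of $L_2$, we get
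$$u(0)^nXr^{-4}\lesssim L_2^2P(L_2r)\lesssim L_2^2\,\mathsf b(R_1)+L_2^{-1}u(0)^nXr^{-4}.$$
Fix $L_2$ so large that the last term can be absorbed. Then (15) implies (14).

From (9), (11) and (14) we conclude that
$$\sum_{r\le R\le1}\rho_R\big(N(R)+P(R)\big)\lesssim\gamma^{-1}\mathcal B. \tag{16}$$

**Step 4: the pressure term.** Take $s=1-\frac{n-2}{2\vartheta}\in[\frac12,1]$. Since $au^{-\vartheta}\le e$ and $\vartheta(1-s)=\frac{n-2}2\ge0$, (2) gives
$$u^{n/2}|W'|\le K\vartheta\,a^{1-s}e^s,\qquad a^{1-s}|\nabla e^s|\le u^{(n-2)/2}|\nabla e|\lesssim\mathfrak b^{1/2}.$$
For the last inequality we used $|W'|\le|\mu|+|\Delta u|$. By Jensen's inequality, (12) and (13),
$$\big\langle u^{n/2}|W'|\big\rangle_R^2\lesssim\vartheta^2a^{2-2s}\Big(\frac X{r^2}\Big)^{2s}\Big(\frac rR\Big)^{2s}\lesssim\vartheta^2\,\frac rR\,\mathsf b(R_1).$$
Hence $\langle w\rangle_R^2\lesssim P(R)+\vartheta^2(r/R)\mathsf b(R_1)$. Because $L\ge\vartheta^2$, (9) and (16) give
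$$\sum_{Lr\le R\le1}\rho_R\langle w\rangle_R^2\lesssim\gamma^{-1}\mathcal B. \tag{17}$$

There remain $\log_2L$ radii with $r\le R<Lr$. Each satisfies $Lr\le LR\le1$. Comparing means on consecutive dyadic balls by Poincaré's inequality gives
$$|\langle w\rangle_R-\langle w\rangle_{LR}|\lesssim(\log L)\,\mathsf b(LR)^{1/2}.$$
Also $\rho_R=L^{2\gamma}\rho_{LR}\lesssim\rho_{LR}$. By (9), (17) and $\gamma\le(\log\vartheta)^{-3}$,
$$\sum_{r\le R<Lr}\rho_R\langle w\rangle_R^2\lesssim\big(\gamma^{-1}+(\log L)^3\big)\mathcal B\lesssim\gamma^{-1}\mathcal B. \tag{18}$$
Inserting (9) and (16)–(18) into (10) proves (8). ∎

## 5. Stochastic estimates

From now on $(u,\sigma)$ is the solution from Theorem A, and $\vartheta\ge8$. Constants $C$ may depend on all coefficients of (1), including $\vartheta$. Fix $0<t_0<T$, put $\mathcal I=[t_0,\sigma\wedge T)$, and work on $\{\sigma>t_0\}$. The mass $\int u$ is conserved.

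For $\Phi\in\{W,\phi\}$ let $\mu_\Phi=-\Delta u+\Phi'(u)$. Equation (1) reads $du=\operatorname{div}J\,dt+\sum G_i\,d\beta^i$, where $G_i=\operatorname{div}(g(u)\psi_i)$ and
$$J=m\nabla\mu_\phi+\nu (g')^2v=m\nabla\mu+\eta v,\qquad \eta=m(\phi''-W'')+\nu(g')^2 .$$
By (H1), $m\le C(u^n+u^3)$, $|\eta|\le Cm(1+u^{-2})$, and
$$|G_i|\le Cc_i\,g\Big(1+\frac{|v|}u\Big),\qquad |\nabla G_i|\le Cc_i\,g\Big(1+\frac{|H|}u+\frac{|v|^2}{u^2}\Big). \tag{19}$$

By Theorem A there are stopping times $t_0\le\tau_j\uparrow\sigma\wedge T$ such that $\|u\|_{C^2}$, $\|1/u\|_\infty$ and $\int_{t_0}^t\|u\|_{H^3}^2$ are at most $j$ on $(t_0,\tau_j)$. On these intervals, for $\rho\in C^2(\mathbb T^2)$,
$$
\begin{aligned}
d\int\rho\big(\tfrac12|v|^2+\Phi(u)\big)={}&-\int J\cdot\nabla(\rho\mu_\Phi-\nabla\rho\cdot v)\,dt\\
&+\int\rho\,q_\Phi\,dt+\sum_i\Big(\int\rho\,h_{\Phi,i}\Big)d\beta^i,
\end{aligned}\tag{20}
$$
where
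$$q_\Phi=\tfrac12\sum_i\big(|\nabla G_i|^2+\Phi''(u)G_i^2\big),\qquad h_{\Phi,i}=v\cdot\nabla G_i+\Phi'(u)G_i .$$
To obtain (20), mollify the equation in space, apply the scalar Itô formula, and integrate by parts in the drift. The mollification can then be removed. Indeed, on $(t_0,\tau_j)$ the function $u$ stays in a compact subset of $(0,\infty)$, and there are deterministic bounds for $u$ in $L^\infty_tC^2\cap L^2_tH^3$, for $J$ in $L^2_tL^2$, and for $(G_i)$ in $L^2_t\ell^2(H^1)$.

**Lemma 6.** *Almost surely on $\{\sigma>t_0\}$,*
$$E:=\sup_{t\in\mathcal I}\mathcal E(u(t))<\infty\qquad\text{and}\qquad\int_{\mathcal I}\int\mathfrak b<\infty.$$

*Proof.* It suffices to work on $\Gamma=\{\sigma>t_0,\ \mathcal E(u(t_0))+\int u(t_0)\le l\}$ for fixed $l$. Constants in this proof may depend on $l$. Call a quantity *negligible* if, for every $\varepsilon>0$, it is at most $\varepsilon\int\mathfrak b+C_\varepsilon\mathcal E$. Recall that $\mathcal E\ge1+\int e$.

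For $z=u^{(n+2)/6}$ we have $\|z\|_{L^1}\le1+l$ and $\|z\|_{L^6}^6\le\varepsilon\|\nabla z\|_{L^6}^6+C_\varepsilon\|z\|_{L^1}^6$. So $\int u^{n+2}$ is negligible. Young's inequality gives
$$(u^n+u^{n-4})|v|^2\le\varepsilon u^{n-4}|v|^6+C_\varepsilon(u^{n+2}+u^{n-4}),$$
and $u^{n-4}\le C(1+W)$. Hence
$$\int u^\alpha|v|^2\ \text{ is negligible for } n-4\le\alpha\le n. \tag{21}$$

Let $\mathcal D=\int m|\nabla\mu_\phi|^2$. Lemma 3 with $\rho=1$ gives $\int\mathfrak b\le C\mathcal D+C\int u^n|v|^2$. By (21),
$$\int\mathfrak b\le C(\mathcal D+\mathcal E). \tag{22}$$

By (19) and $\phi''\le W''+C$,
$$q_\phi\le C(u^{n-2}+u)\big(|H|^2+W''|v|^2+u^{-2}|v|^4\big)+Cm(1+W'').$$
The integral of the first term is negligible. This follows from Lemma 4 with $\zeta=1$ and $\alpha\in\{n-2,1\}$, together with (21) for the exponents $n-4$ and $2-n$. The second term is at most $C(1+u^{n+2}+W)$, so its integral is negligible too. Finally,
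$$-\int J\cdot\nabla\mu_\phi\le-\tfrac34\mathcal D+C\int mu^{-4}|v|^2,$$
and the last integral is negligible by (21).

By (20) with $\rho=1$ and $\Phi=\phi$, and by (22), the drift of $\mathcal E$ is at most $C\mathcal E-\frac12\mathcal D$. Let
$$\mathcal Y_t=\exp(-C(t-t_0))\,\mathcal E(u(t))+\tfrac12\int_{t_0}^t\exp(-C(t'-t_0))\,\mathcal D(t')\,dt'.$$
Then $\mathbf 1_\Gamma\mathcal Y_{t\wedge\tau_j}$ is a nonnegative supermartingale with initial value at most $l$. Its supremum exceeds $M$ with probability at most $l/M$. Let $j\to\infty$, then $M\to\infty$, and use (22). ∎

We next turn (20) into a pathwise inequality that holds for all our weights simultaneously. Let $Z_t(y,r)$ be the weighted energy of $u(t)$, and put
$$\Psi_t(y,r)=\int m\Big(\frac{2|V|^2}\rho-\frac12\rho|\nabla\mu|^2\Big),\qquad F=1+|H|+|v|^2+|W'(u)| .$$

**Lemma 7.** *Almost surely on $\{\sigma>t_0\}$, we have $F\in L^2(\mathcal I;L^4)$, and there is $\Xi<\infty$ such that*
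$$Z_{t_0}(y,r)\le\Xi r^\gamma,\qquad Z_t(y,r)-Z_s(y,r)\le\int_s^t\Psi_{t'}(y,r)\,dt'+\Xi r^\gamma \tag{23}$$
*for all $s<t$ in $\mathcal I$, $y\in\mathbb T^2$, $0<r\le1$ and $0<\gamma\le\frac18$.*

*Proof.* Let $\Lambda=u^{-2}+u^3$. By Lemma 6, mass conservation, Sobolev's embedding and $\vartheta\ge8$, we have $\Lambda\in L^\infty(\mathcal I;L^4)$. By (3) and (4),
$$|\nabla W'(u)|+|\nabla\Delta u|+\big|\nabla|v|^2\big|\le C\Lambda\mathfrak b^{1/2}\in L^2(\mathcal I;L^{4/3}).$$
The function $\Delta u$ has mean zero. The functions $|v|^2$ and $W'(u)$ are bounded, uniformly in time, on the set $\{e\le2E\}$, which has measure at least $\frac12$. The Sobolev–Poincaré inequality for $W^{1,4/3}\subset L^4$ and the estimate $\|H\|_{L^4}\le C\|\Delta u\|_{L^4}$ therefore give $F\in L^2(\mathcal I;L^4)$.

We have $mu^{-\alpha}\le C\Lambda$ for $0\le\alpha\le4$, and $g+gu^{-n/2}\le C\Lambda$. So (3) and (19) give
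$$q_W+\eta^2|v|^2/m\le C\Lambda F^2\in L^1(\mathcal I;L^{4/3}),$$
$$|h_{W,i}|\le Cc_i\Lambda(\mathfrak b^{1/2}+F),\qquad \Lambda(\mathfrak b^{1/2}+F)\in L^2(\mathcal I;L^{4/3}).$$
Since $L^{4/3}\subset H^{-1/2}$, it follows that $\int_{\mathcal I}\sum_i\|h_{W,i}\|_{H^{-1/2}}^2\,dt<\infty$ a.s. Thus
$$\mathcal M_t=\sum_i\int_{t_0}^t\mathbf 1_{\mathcal I}\,h_{W,i}\,d\beta^i$$
is a continuous $H^{-1/2}$-valued local martingale on all of $[t_0,T]$. In particular, its paths are bounded.

The stochastic term in (20) with $\Phi=W$ is $\langle\mathcal M_t,\rho\rangle$. Outside a single null set, the integrated identity holds for a countable dense set of $\rho\in C^2$. By continuity it then holds for every $\rho\in C^2$.

For $\rho=\rho_{y,r}$, Young's inequality gives
$$-(m\nabla\mu+\eta v)\cdot(\rho\nabla\mu+V)\le m\Big(\frac{2|V|^2}\rho-\frac12\rho|\nabla\mu|^2\Big)+2\rho\,\frac{\eta^2|v|^2}m .$$
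Moreover, $\rho+|\nabla\rho|\le Cr^\gamma d(\cdot-y)^{-5/4}$. Hence, uniformly in $y$, $r$ and $\gamma$,
$$\|\rho\|_{L^4}+\|\rho\|_{H^{1/2}}\le C\|\rho\|_{W^{1,4/3}}\le Cr^\gamma .$$
Pairing $\rho$ with $q_W+2\eta^2|v|^2/m$ and with $\mathcal M_t-\mathcal M_s$ proves the second inequality in (23). The first follows because $e(t_0)$ is bounded. ∎

## 6. Proof of the theorems

Fix a path for which Lemmas 6 and 7 hold. Constants may now depend on this path. They do not depend on $\gamma$, or on the subinterval $\mathcal I'$ below.

**Lemma 8 (maximum principle across scales).** *Let $0<\gamma\le\gamma_0$, let $\mathcal I'\subset\mathcal I$ be an interval containing $t_0$, and let $0\le f\in L^1(\mathcal I')$. Suppose that, for all $y$, all dyadic $r\le r_0$ and a.e. $t\in\mathcal I'$,*
$$Z_t(y,2r)\le Z_t(y,r)\quad\Longrightarrow\quad\Psi_t(y,r)\le r^\gamma f(t).$$
*Then*
$$\sup_{t\in\mathcal I'}\,[u(t)]_{C^{\gamma/2}}\le C\gamma^{-3/2}\big(1+\|f\|_{L^1}\big)^{1/2}.$$

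*Proof.* Let $M(r)=\sup_{y,\,t\in\mathcal I'}Z_t(y,r)\le r^{-\gamma}E$. Fix a dyadic $r\le r_0$, and suppose that $Z_t(y,r)>M(2r)$.

Let $s$ be the last time before $t$ at which $Z_s(y,r)\le M(2r)$, or let $s=t_0$ if there is no such time. Then $Z_s(y,r)\le M(2r)+\Xi r^\gamma$, and (7) holds throughout $(s,t]$. By (23),
$$M(r)\le M(2r)+\big(2\Xi+\|f\|_{L^1}\big)r^\gamma .$$
Summing over dyadic scales gives $M(r)\le C\gamma^{-1}(1+\|f\|_{L^1})$ for all dyadic $r\le1$.

Since $\rho_{y,r}\ge(2r)^{-\gamma}$ on $B_r(y)$, we get
$$\int_{B_r(y)}|\nabla u(t)|^2\le C\gamma^{-1}\big(1+\|f\|_{L^1}\big)r^\gamma .$$
Morrey's Dirichlet growth theorem proves the claim. Its constant is $O(\gamma^{-1})$, from summing $r^{\gamma/2}$ over dyadic radii. ∎

### Proof of Theorem 2

The energy bound is Lemma 6. If $m(u)=u^n$, the Hölder bound follows at once from Proposition 5 and Lemma 8 with $f=0$. For general $m$ we apply Lemma 8 twice.

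**Step 1: boundedness and a modulus of continuity.** Fix $t_1\in\mathcal I$, and put
$$U=2+\max_{[t_0,t_1]\times\mathbb T^2}u,\qquad \gamma=\frac{c_*}U,\qquad c_*=\min\Big\{\gamma_0,\frac{k_0}{4k_1C_*}\Big\}.$$
On $[t_0,t_1]$ we have $k_0u^n\le m(u)\le k_1Uu^n$. Whenever (7) holds, Proposition 5 gives
$$\Psi_t\le\big(2k_1UC_*\gamma-\tfrac12k_0\big)\int\rho u^n|\nabla\mu|^2\le0 .$$
Lemma 8 with $f=0$ yields $[u(t)]_{C^{\gamma/2}}\le CU^{3/2}$ on $[t_0,t_1]$.

We now use the logarithmic interpolation argument of Brezis and Gallouet [5]. The inequality $\|u\|_{L^q}\le C\sqrt q\,\|u\|_{H^1}$, with $q=\log(1/r)\ge2$, bounds the mean of $u(t)$ over any ball of radius $r$ by $C\sqrt{\log(1/r)}$. Hence
$$U\le C\sqrt{\log(1/r)}+CU^{3/2}r^{\gamma/2}.$$
Taking $r=U^{-3/\gamma}$ gives $U\le C+C\sqrt{U\log U}$. So $U\le\bar U$ for some $\bar U$ independent of $t_1$.

Applying Lemma 8 on $\mathcal I$ with $\gamma=c_*/\bar U$ now shows that the functions $u(t)$, $t\in\mathcal I$, are uniformly Hölder continuous.

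**Step 2: the exponent $\gamma_0$.** The function $k$ is positive and uniformly continuous on $[0,\bar U]$. By Step 1 there is $r_1>0$ such that
$$\tfrac12\le\frac{k(u(t,x))}{k(u(t,y))}\le2\qquad\text{whenever }t\in\mathcal I\text{ and }d(x-y)\le r_1 .$$
Take $\gamma=\gamma_0$. Then
$$\Psi_t(y,r)\le k(u(t,y))\int u^n\Big(\frac{4|V|^2}\rho-\frac14\rho|\nabla\mu|^2\Big)+C\int_{\{d(\cdot-y)>r_1\}}u^n\Big(\frac{|V|^2}\rho+\rho|\nabla\mu|^2\Big).$$
Under (7), the first term is nonpositive by Proposition 5, because $16C_*\gamma_0\le1$.

In the second term, $\ell\ge r_1$ and $\rho\le Cr^{\gamma_0}$. By (6), this term is at most $r^{\gamma_0}f(t)$, where $f=C\int(\mathfrak b+F^2)$. Lemmas 6 and 7 show that $f\in L^1(\mathcal I)$. Lemma 8 and Step 1 now give
$$\sup_{t\in\mathcal I}\|u(t)\|_{C^{\gamma_0/2}}<\infty.$$

**Step 3: only rupture can occur.** Hölder's inequality on Littlewood–Paley blocks gives
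$$H^1\cap C^{\gamma_0/2}\subset B^{1/2+\gamma_0/4}_{4,\infty}.$$
Choose $p'>2$ so close to $2$ that $s'_*=\frac52-\frac4{p'}<\frac12+\frac{\gamma_0}4$. The quadruple $(p',0,\frac12,4)$ is admissible, and $u$ is a.s. bounded in $B^{s'_*}_{4,p'}$ on $\mathcal I$. Theorem A(3) gives
$$\mathbb P\Big(t_0<\sigma<T,\ \inf_{[t_0,\sigma)\times\mathbb T^2}u>0\Big)=0. \tag{24}$$
Letting $t_0\downarrow0$ and $T\uparrow\infty$ along sequences proves the last assertion. ∎

### Proof of Theorem 1

Choose $\vartheta_0\ge8$ such that $c_0\vartheta(\log\vartheta)^{-3}>4$ for all $\vartheta\ge\vartheta_0$. This choice depends only on $n$ and $K$, and it ensures $\gamma_0\vartheta>4$.

Fix a path as above, and let $M\ge1$ bound $[u(t)]_{C^{\gamma_0/2}}$ on $\mathcal I$. Suppose that $\varepsilon=\min u(t)=u(t,y)\le\frac12$ for some $t\in\mathcal I$. Then $u(t)\le2\varepsilon$ on the ball about $y$ of radius $R=(\varepsilon/M)^{2/\gamma_0}\le\frac12$. By (2),
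$$E\ge\int W(u(t))\ge\pi R^2a(2\varepsilon)^{-\vartheta}=\pi a\,2^{-\vartheta}M^{-4/\gamma_0}\,\varepsilon^{4/\gamma_0-\vartheta}.$$
The exponent of $\varepsilon$ is negative, so $\varepsilon$ is bounded below independently of $t$.

Thus $\inf_{\mathcal I\times\mathbb T^2}u>0$ a.s. on $\{\sigma>t_0\}$, and (24) gives $\mathbb P(t_0<\sigma<T)=0$. Since $\sigma>0$ a.s. and $t_0,T$ are arbitrary, $\sigma=\infty$ a.s. Uniqueness and positivity on compact time intervals follow from Theorem A(1). ∎

## References

1. A. Agresti and M. Sauerbrey, *Well-posedness of the stochastic thin-film equation with an interface potential*, arXiv:2403.12652.
2. F. Bernis, *Integral inequalities with applications to nonlinear degenerate parabolic equations*, in Nonlinear Problems in Applied Mathematics, SIAM, 1996.
3. F. Bernis and A. Friedman, *Higher order nonlinear degenerate parabolic equations*, J. Differential Equations 83 (1990), 179–206.
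4. A. L. Bertozzi, G. Grün and T. P. Witelski, *Dewetting films: bifurcations and concentrations*, Nonlinearity 14 (2001), 1569–1592.
5. H. Brezis and T. Gallouet, *Nonlinear Schrödinger evolution equations*, Nonlinear Anal. 4 (1980), 677–681.
6. M. Conti, P. Galimberti, S. Gatti and A. Giorgini, *New results for the Cahn–Hilliard equation with non-degenerate mobility: well-posedness and longtime behavior*, arXiv:2410.22234.
7. F. Cornalba, J. Fischer and E. Maringová Kokavcová, *Hölder continuity of weak solutions to the thin-film equation in $d=2$*, arXiv:2512.24809.
8. G. Grün, *On Bernis' interpolation inequalities in multiple space dimensions*, Z. Anal. Anwendungen 20 (2001), 987–998.
9. S. Metzger and G. Grün, *Existence of nonnegative solutions to stochastic thin-film equations in two space dimensions*, Interfaces Free Bound. 24 (2022), 307–387.
10. M. Sauerbrey, *Martingale solutions to the stochastic thin-film equation in two dimensions*, Ann. Inst. Henri Poincaré Probab. Stat. 60 (2024), 373–412.
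11. G. Schimperna and S. Zelik, *Existence of solutions and separation from singularities for a class of fourth order degenerate parabolic equations*, arXiv:1009.3148.
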